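\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\newcommand{\Unp}{\operatorname{Unp}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\bd}{\operatorname{bd}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The Steiner formula in general normed spaces]{On the Steiner formula for parallel sets\\ in general normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Federer's Steiner formula for sets of positive reach holds in every finite-dimensional normed space. No smoothness, strict convexity or symmetry of the unit ball is required. For arbitrary closed sets, we establish the Steiner-type formula of Hug, Last and Weil for all strictly convex norms in dimensions $d\leq 3$, and in every dimension for a class of norms which contains the $\ell^p$-norms, $1<p<\infty$.
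\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K\subset\R^d$ be a \emph{gauge body}, i.e., a compact convex set with the origin in its interior, and let $\|x\|:=\min\{t\geq0: x\in tK\}$ be the associated, possibly asymmetric, norm. The \emph{parallel sets} of a nonempty closed set $A\subset\R^d$ are
$$
A_r:=A+rK=\{x\in\R^d:\delta(x)\leq r\},\quad r\geq 0,\qquad\text{where } \delta(x):=\min_{a\in A}\|x-a\|.
$$
We write $\Unp(A)$ for the set of those $x$ for which this minimum is attained at a single point $\pi(x)$, and $\reach_K(A)$ for the supremum of all $R$ with $\{\delta<R\}\subset\Unp(A)$. The \emph{reach function} on $A\times\bd K$ and the \emph{normal bundle} are given by
$$
\rho(a,u):=\sup\{t\geq0:\delta(a+tu)=t\},\qquad N(A):=\{(a,u):\rho(a,u)>0\},
$$
and $\Pi(x):=(\pi(x),(x-\pi(x))/\delta(x))$ maps $\Unp(A)\setminus A$ to $N(A)$. Lebesgue measure is denoted by $\lambda_d$ and the Euclidean norm by $|\cdot|$.

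If $K$ is the Euclidean ball, the local parallel volumes of a set of positive reach are polynomials in $r$. This is the Steiner formula of Federer \cite{Fe59}, which defines the curvature measures. It was extended to arbitrary closed sets by Hug, Last and Weil \cite{HLW04}. For other gauge bodies and \emph{convex} sets $A$, polynomiality is Minkowski's theorem on mixed volumes. Local versions are due to Kiderlen and Weil \cite{KW99} and to Hug and Last \cite{HL00}, who also treat locally finite unions of convex bodies. For sets of positive reach, and for general closed sets, a non-Euclidean Steiner formula was obtained by Hug and Santilli \cite{HS22}, assuming that $K$ is symmetric and has a $C^2$ boundary of positive curvature. This excludes e.g.\ all $\ell^p$-norms with $p\neq2$. For arbitrary $K$, formulas for the first derivatives of the volume are available, see \cite{CLV21}.

The restriction on $K$ is tied to the method. The proofs in \cite{Fe59,HLW04,HS22} rest on Lipschitz estimates for the metric projection and on the area formula. In the anisotropic case these estimates were proved by Kolasi\'nski and Santilli \cite{KS23}, who point out that the regularity and curvature assumptions are crucial for them if $d\geq3$. Without such assumptions, sets of positive reach can be rough. For the strictly convex norm $\|(y,t)\|=|y|+(|y|^2+t^2)^{1/2}$ on $\R^{d-1}\times\R$, the graph of \emph{any} $1$-Lipschitz function has infinite reach, the nearest point being the vertical projection.

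To the best of our knowledge, it has been open whether uniqueness of nearest points alone implies the Steiner formula. Our main result says that it does.

\begin{thm}\label{thm:main}
Let $K$ be any gauge body and let $A\subset\R^d$ be a nonempty closed set with $\reach_K(A)\geq R>0$. Then there are signed Radon measures $C_1,\dots,C_d$ on $A$ such that
\begin{equation}\label{eq:main}
\lambda_d\big((A_r\setminus A)\cap\pi^{-1}(B)\big)=\sum_{i=1}^d C_i(B)\,r^i,\qquad 0\leq r<R,
\end{equation}
for all bounded Borel sets $B\subset A$. If $K$ is strictly convex, the same holds with $\Pi$ in place of $\pi$ and $N(A)$ in place of $A$ as the domain of the measures.
\end{thm}

In particular, if $A$ is compact, then $\lambda_d(A+rK)$ is a polynomial on $[0,R)$. Thus compact Chebyshev sets in finite-dimensional normed spaces, convex or not, have polynomial parallel volume on $[0,\infty)$. We also obtain the following characterization, which goes back to Heveling, Hug and Last \cite{HHL04} in the Euclidean case.

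\begin{cor}\label{cor:char}
Let $K$ be strictly convex, $A$ nonempty and closed, and $R>0$. Then $\reach_K(A)\geq R$ if and only if $r\mapsto\lambda_d(A_r\cap\Pi^{-1}(\beta))$ is a polynomial on $(0,R)$ for every bounded Borel set $\beta\subset N(A)$.
\end{cor}

Our second theorem concerns arbitrary closed sets. For $u\in\bd K$ and a linear functional $\nu$ with $\nu(u)=\max_K\nu=1$, consider the nonnegative sublinear function $\psi(w):=\|w\|-\nu(w)$. We say that $K$ satisfies \emph{condition} (S) if for each $\kappa>0$ there is $\tau>0$ such that, for all such $u$ and $\nu$,
\begin{equation}\label{eq:S}
\psi(u\pm w)\leq\kappa\,\psi(w)\qquad\text{whenever }\|w\|\leq\tau .
\end{equation}
This is akin to the quasisymmetric convexity of Benoist \cite{Be03}. It holds for the norms considered in \cite{HS22} and for all $\ell^p$-norms with $1<p<\infty$, see Example~\ref{ex:S}.

\begin{thm}\label{thm:closed}
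Let $K$ be strictly convex, and assume that $d\leq3$ or that $K$ satisfies {\rm(S)}. Then for every nonempty closed set $A\subset\R^d$ there are a finite Borel measure $\mu$ and Borel functions $H_0,\dots,H_{d-1}$ on $N(A)$ such that
\begin{equation}\label{eq:closed}
\int_{\R^d\setminus A}f\,d\lambda_d=\int_{N(A)}\int_0^{\rho(a,u)}f(a+tu)\sum_{i=0}^{d-1}H_i(a,u)\,t^i\,dt\;\mu(d(a,u))
\end{equation}
for all Borel functions $f\geq0$.
\end{thm}

Up to normalization, the $H_i\,d\mu$ are the support measures of \cite{HLW04,HS22} in the cases treated there. We do not know whether (S) can be dropped for $d\geq4$.

The proofs do not differentiate the metric projection. We count the lattice points in thin layers $A_r\setminus A_{r-\eta}$ at $d+1$ equidistant radii and interpret the $d$-th difference of these numbers as the Euler characteristic of a Koszul complex (Section~\ref{s_koszul}). This complex is almost exact if the intersections of $A$ with balls are acyclic. The link between lattice polytopes, Hilbert polynomials and Koszul complexes is classical, see Kouchnirenko \cite{Ko76} and Khovanskii \cite{Kh92}, and our use of acyclicity is an approximate form of the cellular resolutions of Bayer and Sturmfels \cite{BS98}. In Section~\ref{s_loc} the complex is localized to unions of normal segments. Theorem~\ref{thm:main} and Corollary~\ref{cor:char} are proved in Section~\ref{s_proof}, and Theorem~\ref{thm:closed} in Section~\ref{s_closed}.

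\section{Nearest points and the Kneser property}\label{s_prel}

We call $g:\R^d\to\R$ \emph{admissible} if $g(y)\leq g(x)+\|y-x\|$ for all $x,y$. The function $\delta$ is admissible, $\Unp(A)$ is a Borel set, and $\pi$ is continuous on it. The sets $N_R:=\{\rho\geq R\}$, $R>0$, are closed. For $r>0$ the level set $\{\delta=r\}$ is a null set, since each of its points lies on the boundary of a body $a+rK$ whose interior it does not meet.

If $K$ is strictly convex, then $\|x+y\|=\|x\|+\|y\|$ with $x\neq0$ forces $y$ to be a nonnegative multiple of $x$. The next lemma collects some known consequences. Part (iii) is Kneser's inequality \cite{Kn51}. Its localization to unions of normal segments is due to Stach\'o \cite{St76}, and was applied to preimages under $\pi$ and $\Pi$ in \cite{Wi19,RW25}. For strictly convex norms see also \cite{Ca11}.

\begin{lem}\label{lem:basic}
Let $K$ be strictly convex and $A$ nonempty and closed.
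\begin{enumerate}[(i)]
\item If $0<t<\rho(a,u)$, then $a+tu\in\Unp(A)$ and $\Pi(a+tu)=(a,u)$.
\item Almost every point belongs to $\Unp(A)$.
\item For $0<\theta<1$, the map $T_\theta(x):=\pi(x)+\theta(x-\pi(x))$ is injective, and $\lambda_d(T_\theta E)\geq\theta^d\lambda_d(E)$ for all Borel sets $E\subset\Unp(A)$.
\item Almost every $x\notin A$ has the form $a+tu$ with $0<t<\rho(a,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a'$ be a nearest point of $a+tu$ and $t<t'<\rho(a,u)$. Then
$$t'\leq\|a+t'u-a'\|\leq\|(t'-t)u\|+\|a+tu-a'\|=t',$$
so $a+tu-a'=tu$.

(ii) If $\delta$ has derivative $\nu$ at $x\notin A$, then $\nu\leq1$ on $K$, with equality at $(x-a)/\delta(x)$ for each nearest point $a$. Hence $a$ is unique, and Rademacher's theorem applies.

(iii) Injectivity follows from (i). We may assume that $E$, and then also $A$, is compact. For a finite set $F\subset A$, define $T_\theta^F$ using a Borel selection of nearest points in $F$. This map is injective by (i) and is piecewise a homothety, so $\lambda_d(T^F_\theta E)=\theta^d\lambda_d(E)$. As $F\to A$ in the Hausdorff metric, $T_\theta^F\to T_\theta$ uniformly on $E$. Thus every neighbourhood of the compact set $T_\theta E$ has measure at least $\theta^d\lambda_d(E)$.

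(iv) Let $E:=\{x\in\Unp(A):0<\delta(x)\leq n,\ |\pi(x)|\leq n\}$. Then $T_\theta E\subset E$ consists of points of the stated form. Use (iii) and let $\theta\to1$.
\end{proof}

\section{The Koszul complex of a layer}\label{s_koszul}

In this section $K$ is arbitrary and $A$ is compact. Fix numbers $0<\gamma\leq\eta\leq h/3$. Choose $\eps=\eps(\gamma)>0$ with $[-\eps,\eps]^d\subset\gamma K$, set $\Lambda:=\eps\Z^d$, and let $\xi\in\R^d$. Between any nonempty compact convex set $D$ and $D+\gamma K$ there is a polytope with vertices in $\xi+\Lambda$, namely the convex hull of the grid cubes meeting $D$. We fix a polytope $P$, depending only on $h$ and $\gamma$, with vertices in $\Lambda$ and
$$(h-\gamma)K\subset P\subset hK.$$
For $E\subset\R^d$, let $\C[E]$ be the vector space with the basis $z^x$, $x\in E\cap(\xi+\Lambda)$. Laurent polynomials with exponents in $\Lambda$ act on $\C[\R^d]$ by $z^wz^x=z^{x+w}$.

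The only algebraic geometry we need is the following, see \cite[Sections~3.4 and~3.5]{Fu93}. If the fan of a complete toric variety refines the normal fan of a lattice polytope $Q$, then $Q$ defines a globally generated line bundle $\cL_Q$ on it. Its sections are the Laurent polynomials with exponents in $Q$, its higher cohomology vanishes, and Minkowski sums correspond to tensor products.

\begin{lem}\label{lem:toric}
There are Laurent polynomials $s_0=1,s_1,\dots,s_d$ with exponents in $P\cap\Lambda$ such that, for every $\xi$ and every polytope $Q$ with vertices in $\xi+\Lambda$, the complex with the terms $\C[Q+jP]\otimes\bigwedge^j\C^{d+1}$, $0\leq j\leq d+1$, and the differential $\omega\mapsto\sum_{i=0}^ds_ie_i\wedge\omega$ is exact.
\end{lem}

\begin{proof}
Consider $\cL_P$ on the $d$-dimensional projective toric variety of $P$. Since $\cL_P$ is globally generated, we can successively choose sections $s_i$, $i\geq1$, that do not vanish identically on any component of the common zero set of $s_0,\dots,s_{i-1}$. Then $s_0,\dots,s_d$ have no common zero.

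By translation, assume $\xi=0$. The pullbacks of the $s_i$ to the toric variety of $P+Q$ have no common zero either. Hence the Koszul complex of sheaves with the terms $\cL_{Q+jP}\otimes\bigwedge^j\C^{d+1}$ is exact. As these terms have no higher cohomology, the complex of global sections is exact.
\end{proof}

Fix such $s_i$. From now on we omit $s_0$ and use the differential $\partial\omega:=\sum_{i=1}^ds_ie_i\wedge\omega$ on $\C[\R^d]\otimes\bigwedge\C^d$. This space has the basis $z^xe_I$, $I\subset\{1,\dots,d\}$, graded by $|I|$. If $g$ is admissible, the basis elements with $g(x)\leq r+|I|h$ span a subcomplex $M_r(g)$. For admissible $g,g'$ and an interval $J=(r',r]$ we set
$$
L_J(g,g'):=M_r(g)/\big(M_r(g)\cap M_{r'}(g')\big),\qquad L_J(g):=L_J(g,g).
$$
Thus $L_J(g,g')$ has a basis formed by the $z^xe_I$ with $g(x)\leq r+|I|h$ and $g'(x)>r'+|I|h$. If we decrease $g,g'$ or increase $r,r'$, the inclusions induce a chain map, which we call \emph{natural}. It sends each basis element to itself or to zero.

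Let $J=(r-\eta,r]$ and $0\leq r_0\leq r-\eta$. For a tuple $\sigma=(y_0,\dots,y_k)$ of points put
$$\delta_\sigma(x):=r_0+\max_i\|x-y_i\|.$$
We call $\sigma$ \emph{small} if $\|y_i-y_l\|\leq\gamma$ for all $i,l$.

\begin{lem}\label{lem:row}
If $\sigma$ is small, the natural map $L_J(\delta_\sigma)\to L_{J+(d+2)\gamma}(\delta_\sigma)$ induces zero in cohomology.
\end{lem}

\begin{proof}
Choose a polytope $Q$ with vertices in $\xi+\Lambda$ and
$$y_0+(r-r_0+d\gamma)K\subset Q\subset y_0+(r-r_0+(d+1)\gamma)K,$$
and choose $Q'$ in the same way with $r-\eta$ in place of $r$. For $0\leq j\leq d$ we have
$$\{\delta_\sigma\leq r+jh\}\subset Q+jP\subset\{\delta_\sigma\leq r+jh+(d+2)\gamma\},$$
and similarly for $Q'$. So the map factors through the complex with the terms
\begin{equation}\label{eq:quot}
\big(\C[Q+jP]/\C[Q'+jP]\big)\otimes\textstyle\bigwedge^j\C^d ,
\end{equation}
and it suffices to show that this complex is exact. Since $\gamma\leq\eta\leq h/3$, we have $Q'\subset Q\subset Q'+P$. The quotient of the complexes of Lemma~\ref{lem:toric} for $Q$ and $Q'$ is exact, and $s_0=1$ acts on it as zero, because $Q+jP\subset Q'+(j+1)P$. Therefore it is the direct sum of two complexes, formed by the terms with and without $e_0$. The latter is \eqref{eq:quot}.
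\end{proof}

Next we resolve $L_J(\delta)$ by the complexes $L_J(\delta_\sigma)$. Let
$$D_{-1}:=L_J(\delta),\qquad D_k:=\bigoplus_\sigma\sigma\otimes L_J(\delta_\sigma),\quad k\geq0,$$
where $\sigma$ runs through the $(k+1)$-tuples of points of $A_{r_0}$. We have $\delta\leq\delta_{\sigma'}\leq\delta_\sigma$ for each face $\sigma'$ of $\sigma$. Hence the simplicial boundary and the augmentation, combined with the natural maps, define maps $b:D_k\to D_{k-1}$ with $b^2=0$ and $b\partial=\partial b$.

The map $b$ does not change $z^xe_I$. We refer to the part of $(D_\bullet,b)$ belonging to a fixed $z^xe_I$ as a \emph{column}. To describe it, put $c:=r+|I|h$ and
$$W(x,c):=\{y\in A_{r_0}: r_0+\|x-y\|\leq c\}.$$
This set is nonempty if and only if $\delta(x)\leq c$. Write $\tilde C(W)$ for the augmented chain complex generated by all tuples in $W$, with the convention $\tilde C(\emptyset)=0$. Then the column is
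\begin{equation}\label{eq:column}
\tilde C(W(x,c))/\tilde C(W(x,c-\eta)).
\end{equation}

A \emph{lift} of a cocycle $\omega\in L_J(\delta)$ of degree $j$ is a sequence of elements $\omega_k\in D_k$ of degree $j+k$, $0\leq k\leq d-j$, with
$$b\omega_0=\omega,\qquad b\omega_{k+1}=\partial\omega_k .$$
The lift is \emph{small} if it involves small tuples only. Set $\gamma':=(d+1)(d+2)\gamma$.

\begin{lem}\label{lem:lift}
A cocycle which has a small lift becomes a coboundary in $L_{J+\gamma'}(\delta)$.
\end{lem}

\begin{proof}
Suppose that $\omega_l=0$ for $l>k$, so that $\partial\omega_k=0$. By Lemma~\ref{lem:row}, after shifting $J$ by $(d+2)\gamma$ we have $\omega_k=\partial\alpha$ for some $\alpha\in D_k$ involving small tuples only. If $k=0$, then $\omega=\partial b\alpha$. If $k\geq1$, we replace $\omega_k$ by $0$ and $\omega_{k-1}$ by $\omega_{k-1}-b\alpha$, and obtain a shorter small lift. At most $d+1$ such steps are needed.
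\end{proof}

\section{Localization}\label{s_loc}

Let $A$ still be compact, $0\leq r_0<r_1<r_2$ and $Z:=\{r_1\leq\delta\leq r_2\}$. A nonempty compact set $X\subset Z$ is called \emph{saturated} if, for $x,y\in Z$ with $\delta(y)=\delta(x)+\|y-x\|$, either both points or neither belong to $X$. Fix such a set and consider the continuous function
$$v(r):=\lambda_d(X\cap A_r).$$
Let $\Delta_hv(q):=v(q+h)-v(q)$. Mollification shows that $v$ is a polynomial of degree at most $d$ on $(r_1,r_2)$, provided that $\Delta_h^{d+1}v$ vanishes on each compact subinterval for all sufficiently small $h>0$.

We fix $q$ and $h>0$ with $r_1<q<q+(d+2)h<r_2$, and let $J=(r-\eta,r]$ with $r\in[q,q+h]$. Here $\eta$ is small and $\gamma'\leq\eta/20$, so that all layers below lie in $Z$. For a nonnegative Borel function $n$ of $(r,\xi)$, depending also on $\eta$ and $\gamma$, we put
$$\langle n\rangle:=\limsup_{\gamma\to0}\frac1\eta\int_q^{q+h}\int_{[0,\eps)^d}n\,d\xi\,dr .$$
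A quantity is \emph{negligible} if its modulus is bounded by some $n$ with $\langle n\rangle\to0$ as $\eta\to0$. If $F$ is a Borel set and $J_0$ an interval, Fubini's theorem gives
\begin{equation}\label{eq:count}
\int_\R\int_{[0,\eps)^d}\#\{x\in F\cap(\xi+\Lambda):\delta(x)-r\in J_0\}\,d\xi\,dr=\lambda_1(J_0)\lambda_d(F).
\end{equation}
Hence $\langle\dim L_J(\delta)\rangle\leq2^d\lambda_d(Z)$, and the kernel and cokernel of $L_J(\delta)\to L_{J+\gamma'}(\delta)$ have negligible dimension. We shall also use that a chain map $\phi$ of finite-dimensional complexes satisfies
\begin{equation}\label{eq:ker}
\dim\ker H(\phi)\leq\dim H(\ker\phi)+\dim H(\coker\phi),
\end{equation}
where $H$ denotes total cohomology. This follows by factoring $\phi$ through its image.

The admissible functions
$$g^+(x):=\min_{y\in X}\big(\delta(y)+\|x-y\|\big),\qquad g^-(x):=\max_{y\in X}\big(\delta(y)-\|y-x\|\big)$$
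satisfy $g^-\leq\delta\leq g^+$. Since $X$ is saturated, each of these two inequalities is an equality at $x\in Z$ if and only if $x\in X$. Consequently, the \emph{collar}
$$F_\eta:=\{x\in Z\setminus X: g^+(x)-\delta(x)\leq\eta\ \text{ or }\ \delta(x)-g^-(x)\leq\eta\}$$
decreases to the empty set as $\eta\to0$. By \eqref{eq:count}, the number of basis elements $z^xe_I$ with $x\in F_\eta$ is negligible in each of the complexes below. We call them \emph{collar elements}. The subcomplex
$$L_J^+:=L_J(g^+,\delta)\subset L_J(\delta)$$
is spanned by all basis elements of $L_J(\delta)$ with $x\in X$ and by some collar elements.

\begin{lem}\label{lem:split}
The kernel of $H(L_J^+)\to H(L_J(\delta))$ has negligible dimension. The same holds with $J+\eta/4$ in place of $J$.
\end{lem}

\begin{proof}
The kernel and the cokernel of the composition $L_J^+\to L_J(\delta)\to L_J(\delta,g^-)$ are spanned by collar elements. Apply \eqref{eq:ker} to this composition.
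\end{proof}

We say that the degree $j$ is \emph{liftable} if the space of cocycles of $L_J(\delta)$ of degree $j$ which are supported in $X$ has a subspace of negligible codimension whose elements all have small lifts.

\begin{prop}\label{prop:crit}
\begin{enumerate}[(i)]
\item If $j$ is liftable, then $\dim H^j(L_J^+)$ is negligible.
\item If $\dim H^j(L_J^+)$ is negligible for all even $j$, then $(-1)^d\Delta_h^{d+1}v(q)\leq0$. If it is negligible for all $j$, then $\Delta_h^{d+1}v(q)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The cocycles supported in $X$ have negligible codimension among the cocycles of $L_J^+$. By Lemma~\ref{lem:lift}, the composition
$$H^j(L_J^+)\to H^j(L_J(\delta))\to H^j(L_{J+\gamma'}(\delta))$$
therefore has negligible rank. Both maps have kernels of negligible dimension, by Lemma~\ref{lem:split} and \eqref{eq:ker}.

(ii) The Euler characteristic $\sum_j(-1)^j\dim H^j(L_J^+)$ differs by a negligible quantity from
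$$\chi:=\sum_{j=0}^d(-1)^j\binom dj\,\#\{x\in X\cap(\xi+\Lambda):\delta(x)\in J+jh\}.$$
For every $\gamma$ we have
$$\frac1\eta\int_q^{q+h}\!\!\int_{[0,\eps)^d}\chi\,d\xi\,dr=\sum_{j=0}^d(-1)^j\binom dj\int_q^{q+h}\frac{v(r+jh)-v(r+jh-\eta)}\eta\,dr .$$
As $v$ is continuous, this tends to $(-1)^d\Delta_h^{d+1}v(q)$ as $\eta\to0$. Both assertions follow.
\end{proof}

\section{Proof of the main result}\label{s_proof}

The geometric input is a standard homotopy, cf.\ \cite[Section~4]{Fe59} for the Euclidean case and \cite{AT16} for normed spaces. In this section $r_0=0$.

\begin{lem}\label{lem:contr}
If $0\leq c<\reach_K(A)$, then $W(x,c)=A\cap(x-cK)$ is empty or contractible.
\end{lem}

\begin{proof}
For $a\in W(x,c)$ and $0\leq t\leq1$, let $a_t:=a+t(x-a)$. Then $\delta(a_t)\leq tc$, so $\pi(a_t)$ is defined and continuous in $(a,t)$. Moreover,
$$\|x-\pi(a_t)\|\leq\|x-a_t\|+\delta(a_t)\leq(1-t)c+tc=c .$$
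Thus $(a,t)\mapsto\pi(a_t)$ contracts $W(x,c)$ within itself to $\pi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<r_1<r_2<R$, let $B\subset A$ be compact and put $X:=Z\cap\pi^{-1}(B)$. This set is compact, and we may assume it is nonempty. If $x,y\in Z$ and $\delta(y)=\delta(x)+\|y-x\|$, then $\pi(x)$ is a nearest point of $y$, so $\pi(y)=\pi(x)$. Hence $X$ is saturated. If $K$ is strictly convex, we even get $\Pi(y)=\Pi(x)$, and what follows applies equally to $X:=Z\cap\Pi^{-1}(B)$ with compact $B\subset N(A)$.

If $A$ is unbounded, we replace it by its intersection with a ball so large that $\delta(x)$ and $W(x,c)$, $c<R$, are unchanged for $x\in X+R(K-K)$. Then $X$ is still saturated, and the conclusion of Lemma~\ref{lem:contr} still holds for these $x$.

We claim that every cocycle $\omega\in L_J(\delta)$ supported in $X$ has a small lift. Define $\tilde D_k$ like $D_k$, but with $\sigma$ running through the singular $k$-simplices in $A$ such that $\|y-y'\|<\gamma$ for all $y,y'$ in the image of $\sigma$. Here $\delta_\sigma(x)$ is the maximum of $\|x-y\|$ over this image. The columns of $\tilde D$ have the form \eqref{eq:column}, with augmented complexes of small singular chains. Small chains compute singular homology, see \cite[Proposition~2.21]{Ha02}. So Lemma~\ref{lem:contr} shows that the columns with $x\in X+RK$ are exact.

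We can therefore solve the equations $b\tilde\omega_0=\omega$ and $b\tilde\omega_{k+1}=\partial\tilde\omega_k$ successively, with $\tilde\omega_k$ supported in $X+kP\subset X+RK$. Indeed, $b\partial\tilde\omega_k=\partial b\tilde\omega_k=0$ at each step. Replacing a singular simplex by the tuple of its vertices does not increase $\delta_\sigma$, and so defines a map $\tilde D\to D$ commuting with $b$ and $\partial$. It takes $(\tilde\omega_k)$ to a small lift of $\omega$, which proves the claim.

Thus all degrees are liftable. By Proposition~\ref{prop:crit}, $v$ is a polynomial of degree at most $d$ on $(r_1,r_2)$. There it differs from the left side of \eqref{eq:main} by a constant. Since $r_1,r_2$ are arbitrary, this left side is a polynomial of degree at most $d$ on $(0,R)$, and it tends to zero as $r\to0$.

For fixed $r$, the left side of \eqref{eq:main} is a Radon measure in $B$. By inner regularity, polynomiality extends to all bounded Borel sets $B$. The coefficients are linear combinations of the values at $d$ fixed radii, and hence they are signed Radon measures.
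\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Necessity is contained in Theorem~\ref{thm:main}. Conversely, let $t<R$ and let $\beta\subset N(A)\cap\{\rho\leq t\}$ be a bounded Borel set. The polynomial $\lambda_d(A_r\cap\Pi^{-1}(\beta))$ is constant on $(t,R)$ and tends to zero as $r\to0$, so $\lambda_d(\Pi^{-1}(\beta))=0$. By Lemma~\ref{lem:basic}(ii), $\Pi(x)\in N_R$ for almost all $x\notin A$. As $N_R$ is closed, every $x\notin A$ has the form $a+\delta(x)u$ with $(a,u)\in N_R$. If $\delta(x)<R$, Lemma~\ref{lem:basic}(i) gives $x\in\Unp(A)$.
\end{proof}

\section{General closed sets}\label{s_closed}

From now on $K$ is strictly convex. We first reduce Theorem~\ref{thm:closed} to a statement about compact families of segments.

\begin{prop}\label{prop:rays}
Assume that $d\leq3$ or that $K$ satisfies {\rm(S)}. Let $A$ be compact, $R>0$, and let $\beta\subset N_R$ be nonempty and compact. Then
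$$v_\beta(r):=\lambda_d(\{a+tu:(a,u)\in\beta,\ 0<t\leq r\})$$
is a polynomial of degree at most $d$ on $(0,R)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Proposition~\ref{prop:rays} holds for closed sets $A$ as well, because we may replace $A$ by the set of base points of $\beta$. For $r<R$ and $\beta\subset N_R$, we have $v_\beta(r)=\lambda_d(A_r\cap\Pi^{-1}(\beta))$ by Lemma~\ref{lem:basic}(i). As at the end of the proof of Theorem~\ref{thm:main}, we obtain signed Radon measures $\Theta_i$ on $N_R$ with
$$v_\beta(r)=\sum_{i=0}^{d-1}\Theta_i(\beta)\frac{r^{i+1}}{i+1},\qquad 0<r<R,$$
for all bounded Borel sets $\beta\subset N_R$. They are consistent as $R$ varies. Let $\mu$ be the image under $\Pi$ of the measure $e^{-|x|}dx$ on $\Unp(A)\setminus A$. Each $\Theta_i$ vanishes on $\mu$-null sets, and so has a density $H_i$ on $N(A)=\bigcup_nN_{1/n}$.

By Lemma~\ref{lem:basic}(i) and (iv), the map $(a,u,t)\mapsto a+tu$ is a Borel bijection of $\{0<t<\rho(a,u)\}$ onto almost all of $\R^d\setminus A$. The pullback of $\lambda_d$ agrees with $\sum_iH_it^i\,dt\,d\mu$ on the sets $\beta\times(0,r]$ as above, and hence on the Borel subsets of $N_R\times(0,R)$. The latter sets, with $R$ rational, cover the domain of the bijection. This proves \eqref{eq:closed}.
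\end{proof}

Now let $A$, $R$ and $\beta$ be as in Proposition~\ref{prop:rays}. Let $0<r_0<r_1<r_2<R$ and
$$X:=\{a+tu:(a,u)\in\beta,\ r_1\leq t\leq r_2\}.$$
This set is saturated. Indeed, let $x,y\in Z$ with $\delta(y)=\delta(x)+\|y-x\|$. Any nearest point $a$ of $x$ is then a nearest point of $y$, and $x$ lies on the segment $[a,y]$ by strict convexity. If one of the two points is in $X$, Lemma~\ref{lem:basic}(i) shows that this segment lies on a ray from $\beta$. So Section~\ref{s_loc} applies, with $v=v_\beta-v_\beta(r_1)$ on $(r_1,r_2)$.

For $x=a+tu\in X$ we write $y(x):=a+r_0u$. A point $x\in\R^d$ is called \emph{active at level} $c\in[r_1,r_2]$ if there is $(a,u)\in\beta$ with
\begin{equation}\label{eq:active}
\|x-a-r_1u\|\leq c-r_1\qquad\text{and}\qquad r_0+\|x-a-r_0u\|>c-\eta .
\end{equation}

\subsection*{Dimensions at most three}
The sets $W(x,c)$ need no longer be connected. Their components give rise to local minimizers of the distance to $x$, and these can be counted by means of the Kneser property.

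\begin{lem}\label{lem:locmin}
Let $G\subset N_{r_0}$ be a Borel set and $Y:=\{a+tu:(a,u)\in G,\ 0<t<r_0\}$. There are Borel sets $E_1,E_2,\ldots$ and Borel maps $a_i:E_i\to A$ with
$$\sum_i\lambda_d(E_i)\leq(R/r_0)^d\lambda_d(Y)$$
and the following property. For almost every $x$, each local minimizer $a$ of $\|x-\cdot\|$ on $A$ with
\begin{equation}\label{eq:locmin}
0<\|x-a\|<R,\qquad\Big(a,\frac{x-a}{\|x-a\|}\Big)\in G
\end{equation}
equals $a_i(x)$ for some $i$ with $x\in E_i$.
\end{lem}

\begin{proof}
Let $a_1,a_2,\ldots$ be the metric projections onto the nonempty intersections of $A$ with closed Euclidean balls of rational centre and radius. By Lemma~\ref{lem:basic}(ii), they are all defined on a Borel set of full measure. Let $E_i$ consist of those $x$ in this set for which $a=a_i(x)$ satisfies \eqref{eq:locmin} and differs from $a_1(x),\dots,a_{i-1}(x)$. A local minimizer is the nearest point in one of these intersections, so the last assertion holds.

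Put $\theta:=r_0/R$. By Lemma~\ref{lem:basic}(iii), the set
$$E_i':=\{a_i(x)+\theta(x-a_i(x)):x\in E_i\}\subset Y$$
has measure at least $\theta^d\lambda_d(E_i)$. By Lemma~\ref{lem:basic}(i), applied to $A$, a point of $E_i'$ determines $a_i(x)$, hence $x$, and hence $i$. So the sets $E_i'$ are disjoint.
\end{proof}

\begin{lem}\label{lem:degrees}
In any dimension, the degrees $0$, $d-1$ and $d$ are liftable.
\end{lem}

\begin{proof}
Let $\omega\in L_J(\delta)$ be a cocycle supported in $X$.

\emph{Degree $0$.} Regard $\omega$ as an element of $\C[X]$. Each of $s_0\omega,\dots,s_d\omega$ is supported in $A_{r-\eta+h}$. By Lemma~\ref{lem:toric} with $Q=\{0\}$, every $z^w$ with $w\in(d+1)P\cap\Lambda$ is a combination of the $s_i$ whose coefficients have exponents in $dP$. Hence, for such $w$ and all $x$ in the support of $\omega$,
$$\delta(x+w)\leq r-\eta+(d+1)h .$$
Let $x=a+tu$ with $(a,u)\in\beta$, put $h':=(d+1)h-(d+2)\gamma$, and choose $w\in\Lambda$ with $w-h'u\in[-\eps,\eps]^d$. Then $w\in(d+1)P$, and $\delta(x+w)\geq t+h'-\gamma$ because $t+h'<R$. It follows that $r-\eta<\delta(x)\leq r-\eta+(d+3)\gamma$. By \eqref{eq:count}, the space of all such $\omega$ has negligible dimension.

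\emph{Degree $d$.} Let $\omega_0$ be obtained from $\omega$ by replacing each $z^xe_I$ by $(y(x))\otimes z^xe_I$. This is a small lift.

\emph{Degree $d-1$.} Define $\omega_0$ in the same way and put $c:=r+dh$. We have to solve $b\omega_1=\partial\omega_0$ using small pairs. In each column, $\partial\omega_0$ is a $0$-chain on $W(x,c)$ modulo $W(x,c-\eta)$, and it vanishes unless $x$ is active at level $c$.

Divide $W(x,c)$ into the classes of the equivalence relation generated by the small pairs. They are compact and relatively open. Call a class \emph{shallow} if it does not meet $W(x,c-\eta)$. Our equation is solvable if, for each active $x$, the coefficients of the $0$-chain sum to zero over every shallow class. These are linear conditions on $\omega$, and we have to show that a negligible number of them suffices.

In each shallow class choose a point $y'$ minimizing $\|x-\cdot\|$. It is a local minimizer on $A_{r_0}$, and $y'\neq x$. Let $a'\in A$ be a nearest point of $y'$. Then $y'$ minimizes $\|x-\cdot\|$ on the convex set $a'+r_0K$. By strict convexity,
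$$y'=a'+r_0u',\qquad u':=\frac{x-a'}{\|x-a'\|}.$$
In particular, $(a',u')\in N_{r_0}$ and $c-\eta<\|x-a'\|\leq c$, and distinct classes give distinct points $a'$. Furthermore, $a'$ is a local minimizer of $\|x-\cdot\|$ on $A$. For if $a''\in A$ is close to $a'$, then $y'':=a''+r_0(x-a'')/\|x-a''\|\in A_{r_0}$ is close to $y'$, and $\|x-a''\|=r_0+\|x-y''\|$.

If $(a',u')\in\beta$, then $x\in X$, $y'=y(x)$ and $c-\eta<\delta(x)\leq c$. This happens for at most one class in the column. In this case all classes are shallow, and the sum of all coefficients vanishes because $b\partial\omega_0=\partial\omega=0$. So the condition for this class follows from the others, and it remains to count the classes with $(a',u')\notin\beta$.

We claim that $\dist((a',u'),\beta)\leq\vartheta(\eta)$ for a nondecreasing function $\vartheta$ with $\vartheta(0+)=0$, independent of $r,\xi,\gamma$. To see this, let $\eta\to0$ along a sequence such that $c$, $x$, $a'$ and the pair $(a,u)$ from \eqref{eq:active} converge. The limits satisfy
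$$c-r_0\leq\|x-a-r_0u\|\leq\|x-a-r_1u\|+\|(r_1-r_0)u\|\leq c-r_0 ,$$
whence $x=a+cu$. As $\|x-a'\|=c<R$, Lemma~\ref{lem:basic}(i) yields $(a',u')=(a,u)$. The claim follows by compactness.

Apply Lemma~\ref{lem:locmin} to $G_\eta:=N_{r_0}\cap\{0<\dist(\cdot,\beta)\leq\vartheta(\eta)\}$. The corresponding bounded sets $Y_\eta$ decrease to the empty set, by Lemma~\ref{lem:basic}(i). For almost every $\xi$, the number of remaining conditions is at most
$$n:=\sum_i\#\{x\in E_i\cap(\xi+\Lambda): c-\eta<\|x-a_i(x)\|\leq c\}.$$
By Fubini's theorem, $\langle n\rangle\leq\sum_i\lambda_d(E_i)\leq(R/r_0)^d\lambda_d(Y_\eta)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rays} for $d\leq3$]
If $d\leq2$, all degrees are liftable, and Proposition~\ref{prop:crit} applies. If $d=3$, the even degrees are liftable, and Proposition~\ref{prop:crit} gives
\begin{equation}\label{eq:onesided}
\Delta_h^4v_\beta(q)\geq0\qquad\text{whenever }0<q<q+5h<R .
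\end{equation}
To obtain the opposite inequality, we reverse the segments. Consider the gauge body $-K$, the compact set $A':=\{a+Ru:(a,u)\in\beta\}$, and $\beta':=\{(a+Ru,-u):(a,u)\in\beta\}$. Since $\|x-a\|\geq R$ for all $x\in A'$ and $a\in A$, the reach function of $A'$ with respect to $-K$ is at least $R$ on $\beta'$. So \eqref{eq:onesided} also holds for $v_{\beta'}(r)=v_\beta(R)-v_\beta(R-r)$. As $\Delta_h^4v_{\beta'}(R-q-4h)=-\Delta_h^4v_\beta(q)$, we conclude that $\Delta_h^4v_\beta(q)=0$ for $h<q<R-5h$.
\end{proof}

\subsection*{Gauge bodies satisfying (S)}
Let $\tau$ be given by (S) for $\kappa:=1/50$. By homogeneity, $\psi(tu\pm w)\leq\kappa\psi(w)$ whenever $\|w\|\leq\tau t$. It suffices to show that $v_\beta$ is locally a polynomial of degree at most $d$. We may therefore assume that
\begin{equation}\label{eq:radii}
r_2-r_1\leq\tau(r_1-r_0),\qquad 2(r_2-r_0)\leq\tau\min\{r_1,R-r_1\},
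\end{equation}
since every point of $(0,R)$ lies in $(r_1,r_2)$ for some such choice of $r_0,r_1,r_2$.

\begin{lem}\label{lem:convex}
If $x$ is active at level $c$, then $\conv W(x,c)\subset A_{r_0+\eta/5}$.
\end{lem}

\begin{proof}
Let $(a,u)$ be as in \eqref{eq:active}, and let $\nu$ and $\psi$ belong to $u$. Put $w:=x-a-r_1u$ and $m:=c-r_1-\nu(w)$. The first inequality in \eqref{eq:active} says that $\psi(w)\leq m$. The second one gives
$$c-\eta<r_1+\nu(w)+\psi((r_1-r_0)u+w)\leq c-m+\kappa m .$$
Hence $\psi(w)\leq m\leq2\eta$.

Let $y\in W(x,c)$, $w':=x-y$ and $E:=\kappa(\psi(w)+\psi(w'))$. Note that $\|w'\|\leq c-r_0$ and
$$y-a=r_1u+w-w',\qquad a+Ru-y=(R-r_1)u-w+w'.$$
We split the multiples of $u$ into halves and use subadditivity and \eqref{eq:radii}. This shows that $\psi\leq E$ at both vectors. Therefore
$$R=\delta(a+Ru)\leq\delta(y)+\|a+Ru-y\|\leq r_0+R-\nu(y-a)+E,$$
that is, $\nu(y-a)\leq r_0+E$. On the other hand,
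$$\nu(y-a)=c-m-\|w'\|+\psi(w')\geq r_0-m+\psi(w').$$
Thus $\psi(w')\leq2\eta+E$. It follows that $E\leq\kappa(4\eta+E)$, and so $E\leq\eta/10$. We obtain $\|y-a\|\leq r_0+2E\leq r_0+\eta/5$. Hence $W(x,c)$ lies in the convex set $a+(r_0+\eta/5)K$.
\end{proof}

\begin{lem}\label{lem:quarter}
Every cocycle $\omega\in L_J(\delta)$ supported in $X$ becomes a coboundary in $L_{J+\eta/4}(\delta)$.
\end{lem}

\begin{proof}
Consider the subsets
$$U(x,c):=W(x,c-\eta)\cup\{a+r_0u:(a,u)\in\beta,\ \|x-a-r_1u\|\leq c-r_1\}$$
of $W(x,c)$. We have $U(x,c)\subset U(x+w,c+h)$ for $w\in P$. Hence the complexes $\tilde C(U(x,c))/\tilde C(W(x,c-\eta))$ are the columns of a subspace of $D$ invariant under $b$ and $\partial$. It contains $\omega$, since $y(x)\in U(x,c)$ for $x\in X\cap A_c$. Its columns are exact, because the augmented complex of all tuples in a set is exact. So $\omega$ has a lift $(\omega_k)$ in this subspace. In each nonzero term $\sigma\otimes z^xe_I$ of the lift, $\sigma$ has an entry outside $W(x,c-\eta)$. Thus $x$ is active at level $c=r+|I|h$, and $\conv\sigma\subset A_{r_0+\eta/5}$ by Lemma~\ref{lem:convex}.

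Now apply iterated barycentric subdivision to the tuples, regarded as affine simplices. This is a chain map which fixes points. It replaces $\sigma$ by a combination of tuples $\sigma'$ in $\conv\sigma$, and $\delta_{\sigma'}\leq\delta_\sigma$ by convexity. So it preserves the equations $b\omega_{k+1}=\partial\omega_k$, and after sufficiently many iterations all tuples are small. If we increase both $r_0$ and $r$ by $\eta/5$, the complexes $L_J(\delta_{\sigma'})$ do not change, and we have a small lift of the image of $\omega$ in $L_{J+\eta/5}(\delta)$. Since $\gamma'\leq\eta/20$, the assertion follows from Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rays} under condition {\rm(S)}]
Let $\phi:L_J^+\to L^+_{J+\eta/4}$ be the natural map. By Lemmas~\ref{lem:quarter} and~\ref{lem:split}, $H(\phi)$ has negligible rank. Put
$$J':=(r-\eta,r-\tfrac34\eta],\qquad J'':=(r,r+\tfrac14\eta].$$
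Then $L^+_{J'}$ is a subcomplex of $\ker\phi$, and $L^+_{J''}$ is a quotient of $\coker\phi$. In both cases the remaining basis elements are collar elements. So \eqref{eq:ker} yields
$$\dim H(L_J^+)\leq\dim H(L^+_{J'})+\dim H(L^+_{J''})+n$$
with $n$ negligible.

Let $\Phi(\eta):=\langle\dim H(L_J^+)\rangle\leq2^d\lambda_d(Z)$. Recall that $\Lambda$ and the $s_i$ do not depend on $\eta$. The intervals $J'$ and $J''$ have length $\eta/4$. Shifting the range of $r$ by at most $\eta$ changes the means by at most a constant times $\sup_{t\in[r_1,r_2]}\lambda_d(A_t\setminus A_{t-\eta})$, which tends to zero. Hence
$$\Phi(\eta)\leq\tfrac14\Phi(\eta/4)+\tfrac14\Phi(\eta/4)+o(1),\qquad\eta\to0 .$$
As $\Phi$ is bounded, this forces $\Phi(\eta)\to0$. Proposition~\ref{prop:crit}(ii) completes the proof.
\end{proof}

It remains to verify (S) for the norms mentioned in the introduction.

\begin{ex}\label{ex:S}
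Let $K$ be strictly convex. Suppose there are $C>0$ and $\alpha>1$ such that, for all $u$ and $\nu$,
\begin{equation}\label{eq:power}
\psi(u+t\zeta)\leq C|t|^\alpha\psi(u+\zeta)\qquad\text{if }\nu(\zeta)=0,\ |\zeta|\leq1,\ |t|\leq1 .
\end{equation}
Then (S) holds. Indeed, write a small vector $w\neq0$ as $tu+\zeta$ with $\nu(\zeta)=0$, so that $\psi(u\pm w)=(1\pm t)\psi(u\pm\zeta/(1\pm t))$. If $|\zeta|\leq t$, then \eqref{eq:power} gives
$$\psi(u\pm w)\leq C't^\alpha\psi(u+\zeta/t)=C't^{\alpha-1}\psi(w).$$
If $|\zeta|>t$, the direction of $w$ is bounded away from that of $u$. Then $\psi(w)\geq c_0|w|$ for some $c_0>0$, by strict convexity and compactness, whereas $\psi(u\pm w)\leq C'|w|^\alpha$ by \eqref{eq:power}. In both cases \eqref{eq:S} follows.

If $\bd K$ is of class $C^2$ with positive curvature, then $\psi(u+\zeta)$ is comparable to $|\zeta|^2$, and \eqref{eq:power} holds with $\alpha=2$. For the $\ell^p$-norm, $1<p<\infty$, and $\zeta$ as in \eqref{eq:power}, the value $\psi(u+\zeta)=\|u+\zeta\|-1$ is comparable to
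$$\|u+\zeta\|^p-1=\sum_{i=1}^d\big(|u_i+\zeta_i|^p-|u_i|^p-p\operatorname{sgn}(u_i)|u_i|^{p-1}\zeta_i\big),$$
and hence to $\sum_{i:\,\zeta_i\neq0}\zeta_i^2(|u_i|+|\zeta_i|)^{p-2}$. Therefore \eqref{eq:power} holds with $\alpha=\min\{p,2\}$.
\end{ex}

\end{document}
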